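\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\title[Finite covers detect homotopy equivalences]
{Finite covers detect homotopy equivalences over virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Hy}{\mathbb H}
\newcommand*{\DD}{\mathfrak D}
\newcommand*{\NN}{\mathfrak N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
We prove that a finite chain complex over the group ring of a virtually special
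group is contractible if it is acyclic over every finite quotient. It follows
that a closed hyperbolic manifold of dimension at least five with virtually
special fundamental group can be recognized by an algorithm that has access to
the word problem.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The recognition problem for a closed manifold $N$ asks for an algorithm
that decides whether a triangulated manifold $M$ is homeomorphic to $N$. In
dimensions five and higher there is no such algorithm, by Novikov's theorem and
its extensions, see~\cite[Theorem~1.6]{FHK}. The proof encodes the word problem
in $\pi_1(M)$, so one may ask what happens when a solution to the word problem is
part of the input. Simply connected manifolds of these dimensions then become
recognizable, by Nabutovsky--Weinberger~\cite{NW}. Manning~\cite{Manning} showed
how to recognize hyperbolic $3$-manifolds in this setting, and
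Groves--Manning--Wilton~\cite{GMW} did the same for the fundamental groups of all
closed geometric $3$-manifolds.

For hyperbolic manifolds of high dimension there is a new difficulty. Even when
$\pi_1(M)$ has been identified with $\pi_1(N)$, it remains to decide whether the
universal cover of $M$ is contractible. This is a question about a chain complex
over a group ring which is far from coherent. We answer it by reducing it to
finite covers.

We call a group \emph{virtually special} if a subgroup of finite index embeds in
a finitely generated right-angled Artin group. By~\cite{HW} this includes the
groups which are virtually compact special in the usual sense. A \emph{finite
complex} over a ring is a bounded chain complex of finitely generated free right
modules.

\begin{theorem}[Detection by finite quotients]\label{thm:main}
Let $\Gamma$ be a virtually special group and let $X$ be a finite complex over
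$\Z\Gamma$. Suppose that $X\otimes_{\Z\Gamma}\Z[\Gamma/\Delta]$ is acyclic for
every normal subgroup $\Delta\subset\Gamma$ of finite index.

Then $X$ is contractible.
\end{theorem}

\noindent Applying this to an algebraic mapping cone and using Whitehead's theorem
gives the statement in the title.

\begin{corollary}\label{cor:maps}
Let $f\colon X\to Y$ be a map of finite connected CW-complexes which induces an
isomorphism of virtually special fundamental groups. If the lift of $f$ to each
finite cover induces an isomorphism on integral homology, then $f$ is a homotopy
equivalence.
\end{corollary}

\begin{theorem}[Recognition of hyperbolic manifolds]\label{thm:recognition}
Let $N$ be a closed hyperbolic manifold of dimension $n\ge5$ whose fundamental
group is virtually special. There is an algorithm which, given a triangulated
closed connected $n$-manifold $M$ and a solution to the word problem in
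$\pi_1(M)$, decides whether $M$ is homeomorphic to $N$.
\end{theorem}

\noindent Theorem~\ref{thm:main} applies to all finitely generated Coxeter
groups~\cite{HWCox}, to all cubulated hyperbolic groups~\cite{Agol}, and to their
subgroups. Theorem~\ref{thm:recognition} applies to all closed arithmetic
hyperbolic manifolds of simplest type~\cite{BHW}. These exist in every dimension,
and in even dimensions they exhaust the closed arithmetic hyperbolic manifolds.
We do not settle the recognition problem for hyperbolic manifolds whose
fundamental group fails to be virtually special, should there be any.

The strongest form of the algorithm is Theorem~\ref{thm:general}, where $N$ is not
specified in advance. The same section treats asphericity of finite complexes and
Grothendieck pairs.

\section{The status of the detection problem}

\noindent Let $\DD$ be the class of groups $G$ with the following property: a
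finite complex $X$ over $\Z G$ is contractible provided that $X\otimes_{\Z G}V$
is acyclic for every finite left $\Z G$-module $V$. Here \emph{finite} means that
$V$ has finitely many elements. A bounded acyclic complex of free modules is
contractible. So the hypothesis of Theorem~\ref{thm:main} implies that all the
complexes $X\otimes_{\Z\Gamma} V$ are acyclic, and our task is to show that
$\Gamma\in\DD$.

\begin{proposition}[Basic properties of $\DD$]\label{prop:basic}
The class $\DD$ has the following properties.
\begin{enumerate}
\item\label{it:abelian} It contains $\Z^l$ for every $l\ge0$.
\item\label{it:sub} Every subgroup of a group in $\DD$ lies in $\DD$.
\item\label{it:over} A group lies in $\DD$ if one of its subgroups of finite
index does.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The lowest non-zero homology module of $X$ is finitely generated. It therefore
surjects onto a residue field $V$ of $\Z[\Z^l]$, which is a finite field. Then
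$X\otimes V$ is not acyclic.

(2) Let $G'\subset G\in\DD$ and let $X$ over $\Z G'$ satisfy the hypothesis. Then
so does $X\otimes_{\Z G'}\Z G$, which contains $X$ as a direct summand over
$\Z G'$.

(3) If $G'\subset G$ has finite index, a finite complex $X$ over $\Z G$ is a
finite complex over $\Z G'$, and
$X\otimes_{\Z G'}V=X\otimes_{\Z G}(\Z G\otimes_{\Z G'}V)$.
\end{proof}

The argument for~\eqref{it:abelian} works for virtually polycyclic groups, whose
simple modules are finite by Roseblade~\cite{Roseblade}. Over free algebras,
Klep--Vol\v{c}i\v{c}~\cite{KV} showed that a monic linear pencil is invertible at
all tuples of matrices exactly if its coefficients are jointly nilpotent. These
are the closest earlier results that we know of.

Throughout the paper $F$ denotes the free group of rank two. Already for
$G=F\times F$ one cannot argue with the lowest homology module.
Platonov--Tavgen'~\cite{PT} found a proper finitely generated subgroup
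$P\subset G$ which is dense in the profinite topology. The kernel of the
augmentation $\Z[P\backslash G]\to\Z$ is then a non-zero finitely presented module
without non-zero finite quotients. So a proof of Theorem~\ref{thm:main} has to use
the hypothesis in all degrees at once.

Our strategy is as follows. Waldhausen's method~\cite{Waldhausen} for amalgamated
products turns contractibility into a question about nilpotence over smaller
groups. Induction reduces this question to products of free groups. For these we
need an analogue of Levitzki's theorem on nil semigroups, and we begin with that.

\section{Some preliminaries about nilpotent endomorphisms of chain complexes}

\noindent For a finite complex $P$ let $\End(P)$ be the ring of homotopy classes
of chain maps $P\to P$. A multiplicative subsemigroup of $\End(P)$ is \emph{nil}
if each of its elements is nilpotent. It is \emph{nilpotent} if all products of
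some fixed length vanish. If $P$ is concentrated in $k$ consecutive degrees, a
composite of $k$ maps which are zero on homology is null-homotopic~\cite{Kelly}.
Hence a semigroup is nilpotent if and only if it acts nilpotently on $H_*(P)$.

We call a ring \emph{Levitzki} if, for every finite complex $P$ over it, every
finitely generated nil subsemigroup of $\End(P)$ is nilpotent. The same then holds
for bounded complexes of finitely generated projective modules, since these are
direct summands of finite complexes. Levitzki's theorem says that a nil semigroup
of $k\times k$ matrices over a skew field is nilpotent,
see~\cite{Levitzki,Kaplansky}. Thus skew fields are Levitzki.

\begin{proposition}\label{prop:levitzki}
If a subgroup of finite index in $G$ embeds in $F^m$ for some $m$, then $\Z G$ is
Levitzki.
\end{proposition}

\noindent The proof is an induction on $m$ in which the coefficient field changes.

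\begin{lemma}\label{lem:product}
Suppose that $E[G]$ is Levitzki for every skew field $E$. Then $R[G]$ is Levitzki
for every direct product $R=\prod_{i\in I}E$ of copies of a skew field.
\end{lemma}

\begin{proof}
Fix a finite complex over $R[G]$ and finitely many chain maps generating a nil
semigroup. Each ultrafilter on $I$ defines a quotient of $R$ which is a skew
field. Over this quotient all words of some length in the given maps are
null-homotopic. Lift the homotopies to $R[G]$. The finitely many equations which
they have to satisfy then hold at all coordinates in some member of the
ultrafilter. By compactness of the space of ultrafilters, finitely many such sets
cover $I$. Take the largest of the corresponding lengths and patch the homotopies
together.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $E[G]$ is Levitzki for every skew field $E$. Then $E[F\times G]$ is
Levitzki for every skew field $E$.
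\end{lemma}

\begin{proof}
Put $\Lambda=E[F]$. Choose a bi-invariant order on $F$ and let $L\supset\Lambda$
be the Malcev--Neumann skew field of series with well-ordered support. We regard
$L$ as a right $E$-vector space on which $L$ acts by left multiplication.

A \emph{cylinder} is the set $U\subset F$ of all reduced words that end with a
given non-empty word. Let $p_U\colon L\to L$ be the restriction of series to $U$.
For $g\in F$ the symmetric difference of $gU$ and $U$ has at most $|g|$ elements.
So for $a\in\Lambda$ the commutator $[p_U,a]$ takes values in $\Lambda$, and its
rank is bounded independently of $U$. Let $D$ be the set of all $a\in L$ for which
the rank of $[p_U,a]$ is bounded independently of $U$. The identities
\[
[p,ab]=[p,a]b+a[p,b],\qquad [p,a^{-1}]=-a^{-1}[p,a]a^{-1}
\]
show that $D$ is a skew field containing $\Lambda$. This use of finite rank
commutators is borrowed from Connes' rationality criterion, proved in~\cite{DR}.

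Let $P$ be a finite complex over $\Lambda[G]$, with differential $d$, and consider
a finitely generated nil subsemigroup of $\End(P)$. For a left $\Lambda$-module
$B$ write $P(B)=P\otimes_\Lambda B$. In each degree this is a finite sum of copies
of $B[G]$, and $P(\Lambda)=P$. Since $D[G]$ is Levitzki, all words of some length
in the generators are null-homotopic on $P(D)$. Call these words $f_1,\dots,f_k$
and write
\[
f_j=dh_j+h_jd,
\]
where the $h_j$ are matrices over $D[G]$. In particular the $f_j$ act as zero on
$H_*(P(L))$. By the long exact homology sequence it suffices to show that they
generate a semigroup acting nilpotently on $H_*(P(L/\Lambda))$.

\smallskip\noindent\emph{Step 1: Germs.}
An \emph{end} $\xi$ of $F$ is a left-infinite reduced word. Its
\emph{neighborhoods} are the cylinders defined by its suffixes. Let
$L_\xi\subset L$ consist of the series that vanish on some neighborhood of $\xi$.
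This is a $(\Lambda,E)$-subbimodule containing $\Lambda$. Put
\[
V_\xi=L/L_\xi,\qquad V=\prod_\xi V_\xi,\qquad R=\prod_\xi E,
\]
so that $V$ is a $(\Lambda,R)$-bimodule. We claim that
$H_*(P(L/\Lambda))\to H_*(P(V))$ is injective.

Let $x\in P(L)$ represent a cycle of $P(L/\Lambda)$ which bounds in $P(V)$. For
each $\xi$ there is $y_\xi\in P(L)$ such that $x-dy_\xi$ vanishes on a
neighborhood of $\xi$. The space of ends is compact, and two cylinders are nested
or disjoint. Hence there are finitely many disjoint cylinders $U_i$ which cover
all but finitely many elements of $F$, and elements $y_i\in P(L)$ with
$p_{U_i}x=p_{U_i}dy_i$. Put $y=\sum_i p_{U_i}y_i$. The commutators $[p_{U_i},d]$
take values in $P(\Lambda)$, so $x-dy\in P(\Lambda)$. This proves the claim.

\smallskip\noindent\emph{Step 2: A finite model.}
For $a\in D$ the image of $aL_\xi$ in $V_\xi$ has dimension bounded independently
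of $\xi$. Indeed, finitely many elements $x\in L_\xi$ vanish on a common
neighborhood $U$ of $\xi$, and the germ of $ax$ is then that of $[p_U,a]x$. Let
$B_\xi\subset V_\xi$ be the sum of these images, where $a$ runs through the
finitely many coefficients of the entries of $h_1,\dots,h_k$.

Let $q\colon\prod_\xi L\to V$ be the projection and let $\sigma$ be a section of
$q$ which is a product of $E$-linear sections. Put $\bar h_j=qh_j\sigma$. Since
$q$ commutes with $d$ and $f_j$, on $P(V)$ we have
\[
f_j':=f_j-d\bar h_j-\bar h_jd=qh_j(d\sigma-\sigma d).
\]
The map $d\sigma-\sigma d$ takes values in $P(\prod_\xi L_\xi)$. Therefore the
$R[G]$-linear chain map $f'_j$, which is homotopic to $f_j$, takes values with
coefficients in $\prod_\xi B_\xi$.

In the top degree $n$ of $P$ put $B_{\xi,n}=B_\xi$. Going down, let $B_{\xi,i-1}$
be the sum of $B_\xi$ and the spaces $\lambda B_{\xi,i}$, where
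$\lambda\in\Lambda$ runs through the coefficients of the entries of $d$. All these
spaces have bounded dimension, so $\prod_\xi B_{\xi,i}$ is a finitely generated
projective $R$-module. The elements of degree $i$ with coefficients in
$\prod_\xi B_{\xi,i}$, for all $i$, form a subcomplex $K\subset P(V)$. It is a
bounded complex of finitely generated projective $R[G]$-modules, and it contains
the image of every $f_j'$.

\smallskip\noindent\emph{Step 3: Conclusion.}
Let $w$ be a non-empty word in the $f'_j$. Some power $w^r$ is null-homotopic on
$P(V)$, because this holds on $P$ for the same word in the $f_j$. As $w$ maps
$P(V)$ into $K$, the restriction of $w^{r+1}$ is null-homotopic in $K$. Thus the
maps $f'_j|_K$ generate a nil semigroup, which is nilpotent by
Lemma~\ref{lem:product}. If words of length $N$ vanish in $\End(K)$, then words of
length $N+1$ act as zero on $H_*(P(V))$. By Step~1 they act as zero on
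$H_*(P(L/\Lambda))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levitzki}]
Nilpotence can be tested on homology. So induction and restriction of complexes,
as in Proposition~\ref{prop:basic}, reduce us to $G=F^m$. By
Lemma~\ref{lem:step} the ring $E[G]$ is Levitzki for every field $E$.

Consider a finitely generated nil subsemigroup of $\End(P)$, with $P$ over $\Z G$.
It is nilpotent on $P\otimes\Q$. So there is an integer $c\ge1$ which annihilates
all words of some length in the generators. These words map $H_*(P)$ into its
$c$-torsion subgroup, which is an equivariant quotient of $H_{*+1}(P/cP)$. The
complex $P/cP$ has a finite invariant filtration with quotients $P/pP$ for primes
$p$. The semigroup acts nilpotently on each $H_*(P/pP)$, hence on $H_*(P/cP)$,
hence on $H_*(P)$.
\end{proof}

Let $\NN$ be the class of groups $G$ with the following property. Let
$e_1,\dots,e_r$ be chain endomorphisms of a finite complex $P$ over $\Z G$.
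Suppose that
\begin{equation}\label{eq:pencil}
1-\sum_j e_j\otimes y_j\colon P\otimes_{\Z G}V\to P\otimes_{\Z G}V
\end{equation}
is a quasi-isomorphism for all finite $\Z G$-modules $V$ and all
$y_1,\dots,y_r\in\End_{\Z G}(V)$. Then the $e_j$ generate a nilpotent subsemigroup
of $\End(P)$.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item\label{it:ND} We have $\NN\subset\DD$.
\item\label{it:NF} If $G\times F\in\DD$, then $G\in\NN$.
\item\label{it:NZ} If $G\times\Z\in\DD$ and $\Z G$ is Levitzki, then $G\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $r=1$ and $e_1=1$.

(2) Let $F_r\subset F$ be free on $x_1,\dots,x_r$. The cone of
$1-\sum e_j\otimes x_j$ on $P\otimes\Z F_r$ is acyclic on all finite modules of
$G\times F_r\in\DD$. Hence, with $a=\sum e_jx_j$, the element $1-a$ has an inverse
$b$ in the group ring $\End(P)[F_r]$. Grade this ring by exponent sum. We have
$b=1+a+\dots+a^{n-1}+a^nb$ for all $n$, and $b$ involves only finitely many
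degrees. Comparing degrees for large $n$ shows that $a^k=0$ for some $k$. The
coefficients of $a^k$ are the words of length $k$ in the $e_j$.

(3) Let $w=e_{j_1}\cdots e_{j_k}$ be a word. Let $V$ be a finite module over
$G\times\Z$, and let $t$ generate $\Z$. For $i<k$ let $s_i\in\End_{\Z G}(V^k)$ send
the $(i+1)$-st coordinate identically to the $i$-th one. Let $s_k$ send the first
coordinate to the $k$-th one by means of $t$. In both cases all other coordinates
are sent to zero. Put $y_j=\sum_{j_i=j}s_i$. The kernel of~\eqref{eq:pencil} on
$H_*(P\otimes V^k)$ is isomorphic to the kernel of $1-w\otimes t$ on the finite
group $H_*(P\otimes V)$. So $1-w\otimes t$ is a quasi-isomorphism. As in~(2) it
follows that $w$ is nilpotent. The semigroup is therefore nil, and hence
nilpotent.
\end{proof}

\section{Some preliminaries about right-angled Coxeter groups}

\noindent Let $W$ be a right-angled Coxeter group with a finite set of standard
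generators. For a subset $S$ of the generators let $W_S$ be the subgroup it
generates. Killing the other generators defines a retraction $W\to W_S$. We fix an
arbitrary auxiliary group $H$ and write
\[
A_S=\Z[H\times W_S].
\]

A \emph{standard bimodule} over $A_C$ is a finite direct sum
$M=\bigoplus_j A_C\otimes_{A_{S_j}}A_C$ with $S_j\subset C$. Its tensor algebra
$T(M)$ over $A_C$ is obtained from $A_C$ by adjoining variables $y_j$, subject only
to the condition that $y_j$ commutes with $A_{S_j}$. A left $T(M)$-module is the
same as a left $A_C$-module $V$ together with a bimodule map
$\mu\colon M\to\End_\Z(V)$.

\begin{lemma}\label{lem:standard}
If $\Omega\subset W$ is a finite union of double cosets $W_SgW_S$, then
$\Z[H\times\Omega]$ is a standard bimodule over $A_S$.
\end{lemma}

\begin{proof}
Choose $g$ of minimal length in its double coset. Then $W_S\cap gW_Sg^{-1}$ is
generated by $S'=S\cap gSg^{-1}$, see~\cite[Lemma~2.25]{AB}. Distinct generators
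of $W$ are not conjugate, as one sees in the abelianization. Hence $g$ commutes
with $S'$, and the double coset contributes the summand $A_S\otimes_{A_{S'}}A_S$.
\end{proof}

The next lemma is our source of finite modules. It rests on the following theorem
of Reyes~\cite[Theorem~A.1]{Reyes}, see also~\cite{Shepherd}. Suppose that a group
acts geometrically on a CAT(0) cube complex with virtually special quotient, and
that each of two subgroups $K_1,K_2$ acts cocompactly on a convex subcomplex. Then
$K_1K_2$ is closed in the profinite topology. This applies to $W$ acting on its
Davis complex, and to conjugates of finite index subgroups of $W_S$.

\begin{lemma}[Dilation]\label{lem:dilation}
Let $\Omega$ be as in Lemma~\ref{lem:standard}. Let $V$ be a finite $A_S$-module
and let $\mu\colon\Z[H\times\Omega]\to\End_\Z(V)$ be a map of $A_S$-bimodules. Then
there are a finite $\Z[H\times W]$-module $U$ and $A_S$-linear maps
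$\iota\colon V\to U$ and $\pi\colon U\to V$ such that
\[
\pi\circ m\circ\iota=\mu(m)\qquad\text{for all }m\in\Z[H\times\Omega].
\]
\end{lemma}

\begin{proof}
Let $K\subset W_S$ be the kernel of the action on $V$. The set $\Omega$ is a finite
union of double cosets $KgK$, and $\mu$ is constant on each of them. By the theorem
just quoted, they have pairwise disjoint images in some finite quotient $\bar W$ of
$W$. Using the retraction onto $W_S$, we can also arrange that the action of $W_S$
on $V$ factors through its image $\bar W_S\subset\bar W$.

Now $\mu$ descends to the image of $\Omega$. Extending it by zero gives a function
$\theta\colon\bar W\to\End_{\Z H}(V)$ with $\theta(agb)=a\theta(g)b$ for
$a,b\in\bar W_S$. Put $U=\Z\bar W\otimes_{\Z\bar W_S}V$, where $H$ acts on the second
factor. Define $\iota(v)=1\otimes v$ and $\pi(g\otimes v)=\theta(g)v$.
\end{proof}

Finally we recall Waldhausen's Mayer--Vietoris presentations~\cite{Waldhausen}.

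\begin{lemma}\label{lem:MV}
Let $G=G_1*_{G_0}G_2$. Every finite complex $X$ over $\Z G$ is homotopy equivalent
to the cone of a map
\[
(\alpha,\beta)\colon Y\otimes_{\Z G_0}\Z G\longrightarrow
(Z\otimes_{\Z G_1}\Z G)\oplus(Z'\otimes_{\Z G_2}\Z G).
\]
Here $Y$, $Z$, $Z'$ are finite complexes over $\Z G_0$, $\Z G_1$, $\Z G_2$, and
$\alpha$, $\beta$ are induced by $\Z G_0$-linear chain maps $Y\to Z$ and $Y\to Z'$.
\end{lemma}

\begin{proof}
Let $G$ act on the Bass--Serre tree $\mathcal T$ from the right. Starting in the top
degree, choose non-empty finite subtrees $\mathcal T_n$ such that
$\mathcal T_ng^{-1}\subset\mathcal T_{n-1}$ whenever $g$ occurs in the matrix of
$d\colon X_n\to X_{n-1}$. Give $X\otimes_\Z C_*(\mathcal T)$ the diagonal action.
Consider the submodule generated by the elements $x\otimes\tau$, where $x$ is a
basis element of $X_n$ and $\tau$ is a cell of $\mathcal T_n$. This is a finite
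subcomplex. Its augmentation to $X$ is a quasi-isomorphism because each
$\mathcal T_n$ is contractible. Let $Y$, $Z$, $Z'$ be its parts lying over the base
edge and over the two vertices of that edge.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\noindent We establish one inductive step and apply it twice: first to products of
free groups, then in general. We will often use that $1-ab$ is invertible if and
only if $1-ba$ is, for morphisms $a$ and $b$ in opposite directions in an additive
category.

Let $P$ be a finite complex over $A_C$ and let $M$ be a standard bimodule. An
$A_C$-linear chain map $e\colon P\to P\otimes_{A_C}M$ extends to an endomorphism of
$P\otimes_{A_C}T(M)$. Thus it acts on $P\otimes_{A_C}V$ for every $T(M)$-module $V$.

\begin{proposition}\label{prop:nil}
Assume that $H\times W_S\in\NN$ for all $S\subset C$. Let $P$, $M$ and $e$ be as
above. Suppose that $1-e$ is a quasi-isomorphism of $P\otimes_{A_C}V$ for every
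finite $T(M)$-module $V$. Then $1-e$ is a homotopy equivalence of
$P\otimes_{A_C}T(M)$.
\end{proposition}

\begin{proof}
We use induction on $|C|$ and, for fixed $C$, on the number of summands of $M$. If
$S_j=C$ for all $j$, then $e=\sum e_j\otimes y_j$ with endomorphisms $e_j$ of $P$.
Since $H\times W_C\in\NN$, a power of $e$ is null-homotopic and we are done.

Otherwise write $M=M_0\oplus(A_C\otimes_{A_S}A_C)$ with $S\subsetneq C$, and
accordingly $e=e_0+e_1$. Let $y$ be the variable of the second summand. Put
$T=T(M)$ and $T_0=T(M_0)$. Letting $y$ act as zero shows that $e_0$ satisfies the
hypothesis. By induction, $1-e_0$ has a homotopy inverse $c$ over $T_0$.

The complex $P$ is free over $A_S$, so it is the directed union of finite
subcomplexes over $A_S$ spanned by basis elements. For one such subcomplex $Q$, the
map $e_1\colon P\to P\otimes_{A_S}A_C$ factors through a chain map
$\alpha\colon P\to Q\otimes_{A_S}A_C$. Let $\beta\colon Q\otimes_{A_S}A_C\to P$ be
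induced by the inclusion. Left multiplication by $y$ defines an endomorphism of
$Q\otimes_{A_S}T$. Over $T$ we have $e_1=\beta y\alpha$, and therefore
\begin{equation}\label{eq:factor}
1-e\simeq(1-e_0)(1-c\beta y\alpha).
\end{equation}
Put $z=\alpha c\beta$. This is given by an $A_S$-linear chain map
$Q\to Q\otimes_{A_S}T_0$.

We now embed $T_0$ in a group ring. For each summand $j$ of $M_0$, adjoin to $W_C$
two new involutions $a_j,b_j$. They commute with $S_j$ and with no other generator.
Call the resulting right-angled Coxeter group $W'$. The subgroup generated by $W_C$
and the elements $a_jb_j$ is the multiple HNN extension of $W_C$ in which $a_jb_j$
centralizes $W_{S_j}$. By the normal form theorem for HNN extensions, the assignment
$y_j\mapsto a_jb_j$ identifies $T_0$ with $\Z[H\times\Pi]$, where $\Pi\subset W'$ is
the submonoid generated by $W_C$ and the $a_jb_j$. So $z$ takes values in
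$Q\otimes_{A_S}M'$, where $M'=\Z[H\times\Omega]$ and $\Omega\subset\Pi$ is a finite
union of double cosets of $W_S$. By Lemma~\ref{lem:standard}, $M'$ is a standard
bimodule over $A_S$.

We check that $z$ satisfies the hypothesis of the proposition. Let $(V,\mu)$ be a
finite $T(M')$-module. Apply Lemma~\ref{lem:dilation} in $W'$ to obtain $U$, $\iota$
and $\pi$. Then $U$ is a $T_0$-module, and it becomes a $T$-module if $y$ acts as
$\iota\pi$. By~\eqref{eq:factor} and the hypothesis on $e$, the map
$1-c\beta\iota\pi\alpha$ is a quasi-isomorphism of $P\otimes_{A_C}U$. Hence
$1-\pi z\iota$ is a quasi-isomorphism of $Q\otimes_{A_S}V$. By the choice of $\iota$
and $\pi$, the map $\pi z\iota$ is the action of $z$ defined by $\mu$.

Since $|S|<|C|$, it follows that $1-z$ is a homotopy equivalence over $T(M')$. The
map $M'\to T$, $m\mapsto my$, is a map of $A_S$-bimodules. So it extends to a ring
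homomorphism $T(M')\to T$. Changing rings shows that $1-zy=1-\alpha c\beta y$ is a
homotopy equivalence over $T$. The same then holds for $1-c\beta y\alpha$, and
by~\eqref{eq:factor} for $1-e$.
\end{proof}

\begin{proposition}[The inductive step]\label{prop:step}
Let $W$ be a non-trivial right-angled Coxeter group. If $H\times W_S\in\NN$ for
every proper subset $S$ of the generators, then $H\times W\in\DD$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:N}~\eqref{it:ND} all these groups $H\times W_S$ lie in $\DD$. If
$W$ is finite, we conclude by Proposition~\ref{prop:basic}~\eqref{it:over}.
Otherwise some generator $s$ is not central. Let $B$ be the set of the other
generators, let $C\subset B$ consist of those commuting with $s$, and put
$C'=C\cup\{s\}$. All three sets are proper, and
\[
H\times W=(H\times W_B)*_{H\times W_C}(H\times W_{C'}).
\]
Put $A=\Z[H\times W]$ and $u=s-1$. Let $r\colon A_B\to A_C$ be the retraction and
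let $I$ be its kernel. As bimodules over $A_C$ we have
\begin{equation}\label{eq:split}
A_B=A_C\oplus I,\qquad A_{C'}=A_C\oplus A_Cu.
\end{equation}

Let $X$ be a finite complex over $A$ which is acyclic on all finite modules. By
Lemma~\ref{lem:MV} we may assume that $X$ is the cone of a map $(\alpha,\beta)$ as
described there, with $Y$, $Z$, $Z'$ over $A_C$, $A_B$, $A_{C'}$. Changing rings
along the retractions of $A$ onto $A_C$, $A_B$ and $A_{C'}$ preserves the hypothesis
on $X$. So each of these changes of rings turns $(\alpha,\beta)$ into a homotopy
equivalence.

Put $P=Z\otimes_{A_B}A_C$ and $Q=Z'\otimes_{A_{C'}}A_C$. The retraction onto $A_C$
gives a homotopy equivalence $Y\to P\oplus Q$. We may therefore assume that
$Y=P\oplus Q$, and that $\alpha$ and $\beta$ reduce to the two projections up to
homotopy. After retracting onto $A_B$, the matrix of $(\alpha,\beta)$ is triangular.
This shows that $\alpha$ restricts to a homotopy equivalence
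$P\otimes_{A_C}A_B\to Z$. In the same way $\beta$ restricts to a homotopy
equivalence $Q\otimes_{A_C}A_{C'}\to Z'$. With these identifications,
\[
(\alpha,\beta)\simeq\begin{pmatrix}1&a\\ b&1\end{pmatrix},
\]
where $a\colon Q\to P\otimes_{A_C}A_B$ and $b\colon P\to Q\otimes_{A_C}A_{C'}$. The
reductions of $a$ and $b$ to $A_C$ are null-homotopic. By~\eqref{eq:split} we may
assume that $a$ takes values in $P\otimes_{A_C}I$, and that $b=b_0\otimes u$ for a
chain map $b_0\colon P\to Q$. Thus $X$ is homotopy equivalent to the cone of
\[
1-zu\colon P\otimes_{A_C}A\to P\otimes_{A_C}A,
\qquad\text{where}\quad z=ab_0\colon P\to P\otimes_{A_C}I.
\]

The map $m\mapsto m-r(m)$ is a bimodule isomorphism from
$\Z[H\times(W_B\setminus W_C)]$ to $I$. Hence $z$ takes values in
$P\otimes_{A_C}M$, where $M\subset I$ is the image of $\Z[H\times\Omega]$ for a
finite union $\Omega\subset W_B\setminus W_C$ of double cosets of $W_C$. The
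bimodule $M$ is standard, and $A_C\oplus M=\Z[H\times(W_C\cup\Omega)]$.

Let $(V,\mu)$ be a finite $T(M)$-module. Extend $\mu$ to $A_C\oplus M$ by letting
$x\in A_C$ act as $-2x$. Lemma~\ref{lem:dilation} gives a finite $A_B$-module $U$
and $A_C$-linear maps $\iota$, $\pi$ with
\[
\pi\iota=-2,\qquad \pi m\iota=\mu(m)\quad\text{for }m\in M.
\]
We have $(1+\iota\pi)^2=1+2\iota\pi-2\iota\pi=1$, and $1+\iota\pi$ commutes with
$A_C$. So $U$ becomes an $A$-module if $s$ acts as $1+\iota\pi$. Since
$X\otimes_AU$ is acyclic, $1-z\iota\pi$ is a quasi-isomorphism of
$P\otimes_{A_C}U$. Hence $1-\pi z\iota$ is a quasi-isomorphism of
$P\otimes_{A_C}V$.

This verifies the hypothesis of Proposition~\ref{prop:nil}. So $1-z$ is a homotopy
equivalence over $T(M)$. The bimodule map $m\mapsto mu$ extends to a ring
homomorphism $T(M)\to A$, which carries $1-z$ to $1-zu$. Therefore $X$ is
contractible.
\end{proof}

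\begin{proposition}\label{prop:products}
For every $m\ge0$ the group $F^m$ lies in $\DD$.
\end{proposition}

\begin{proof}
The right-angled Coxeter group $W=(\Z/2*\Z/2*\Z/2)^m$ contains $F^m$ with finite
index. We show by induction on $|S|$ that $\Z^l\times W_S\in\DD$ for all $l$. For
$S=\emptyset$ this is Proposition~\ref{prop:basic}~\eqref{it:abelian}.

Let $S'\subsetneq S$. Then $\Z^{l+1}\times W_{S'}\in\DD$ by induction. The ring
$\Z[\Z^l\times W_{S'}]$ is Levitzki by Proposition~\ref{prop:levitzki}. Hence
$\Z^l\times W_{S'}\in\NN$ by Lemma~\ref{lem:N}~\eqref{it:NZ}, and
Proposition~\ref{prop:step} gives $\Z^l\times W_S\in\DD$. In particular $W\in\DD$,
so $F^m\in\DD$ by Proposition~\ref{prop:basic}~\eqref{it:sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $F^m\times W\in\DD$ for all $m$ and all right-angled Coxeter groups
$W$, by induction on the number of generators of $W$. If there are none, this is
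Proposition~\ref{prop:products}. For a proper subset $S$ of the generators we have
$F^{m+1}\times W_S\in\DD$ by induction. Hence $F^m\times W_S\in\NN$ by
Lemma~\ref{lem:N}~\eqref{it:NF}. Proposition~\ref{prop:step} completes the
induction.

Every finitely generated right-angled Artin group embeds in a finitely generated
right-angled Coxeter group~\cite{DJ}. So $\Gamma\in\DD$ by
Proposition~\ref{prop:basic}~\eqref{it:sub} and~\eqref{it:over}.
\end{proof}

\begin{remark}\label{rem:projective}
The theorem also holds for a bounded complex $X$ of finitely generated projective
modules. Choose a finite complex of the form $X\oplus X'$. The cone of its
projection onto $X'$ is a finite complex, and it is homotopy equivalent to the sum
of $X$ and its suspension.
\end{remark}

\section{Proof of Theorem~\ref{thm:recognition}}

\noindent The algorithm has two stages, one for the fundamental group and one for
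the higher homotopy groups. We deal with the second stage first.

\begin{proposition}\label{prop:decide}
There is an algorithm with the following behavior. Its input is a simplicial map
$f\colon X\to Y$ of finite connected complexes which induces an isomorphism on
fundamental groups. Whenever it halts, it reports correctly whether $f$ is a
homotopy equivalence. It halts if $f$ is a homotopy equivalence or if $\pi_1(Y)$ is
virtually special.
\end{proposition}

\begin{proof}
Write down the algebraic mapping cone of the lift of $f$ to the universal covers.
Its differentials are matrices whose entries are integral combinations of words in
the generators of $\pi_1(Y)$. Run two searches in parallel. The first looks for a
chain contraction, together with derivations of the finitely many equalities in
$\pi_1(Y)$ needed to verify it. The second looks for a finite quotient over which
the cone has non-zero homology. The first search succeeds exactly if $f$ is a
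homotopy equivalence. If it is not, and $\pi_1(Y)$ is virtually special, the second
succeeds by Theorem~\ref{thm:main}.
\end{proof}

The first stage follows the plan of Manning~\cite{Manning}. Local rigidity confines
the holonomy to a finite list of representations with algebraic entries, and these
are examined one at a time.

\begin{proposition}\label{prop:group}
Fix $n\ge3$. There is an algorithm whose input is a triangulated closed connected
$n$-manifold $M$ with a solution to the word problem in $\pi_1(M)$, and which does
one of two things. Either it reports correctly that $M$ is not homotopy equivalent
to a closed hyperbolic manifold. Or it produces a triangulated closed hyperbolic
$n$-manifold $N'$ and a simplicial map from a subdivision of $M$ to $N'$ which
induces an isomorphism on fundamental groups.
\end{proposition}

\begin{proof}
Put $\Gamma=\pi_1(M)$ and fix finitely many generators. The space
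$\Hom(\Gamma,\Isom(\Hy^n))$ is semi-algebraic and defined over $\Q$. We can compute
a finite set $\mathcal R$ of points with real algebraic coordinates which meets each
of its connected components~\cite{BPR}.

Suppose for the moment that $M$ is homotopy equivalent to a closed hyperbolic
manifold. The conjugacy class of the holonomy representation is open by Weil's
local rigidity theorem~\cite{Weil}. It is closed, because the maximal displacement
of the generators of a cocompact lattice is a proper function on $\Hy^n$. So
$\mathcal R$ contains a conjugate of the holonomy.

Let $M^+$ be $M$ if $M$ is orientable, and its orientation cover otherwise. Discard
every $\rho\in\mathcal R$ for which $\rho(\pi_1(M^+))$ does not preserve the
orientation. For the others let $\vol(\rho)$ be the sum of the signed volumes of the
straightened simplices of $M^+$. This number can be computed to any precision. Fix
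an algebraic point $o\in\Hy^n$ and a rational Margulis constant $\varepsilon>0$. Fix
also a rational $v>0$ which is smaller than the volume of every closed hyperbolic
$n$-manifold. For each remaining $\rho$ run the following searches in parallel.
\begin{enumerate}
\item[(a)] Search for a non-trivial element of finite order in $\Gamma$.
\item[(b)] Search for $g\ne1$ such that $g$ and its conjugates by all generators
move $o$ by less than $\varepsilon$.
\item[(c)] Search for an approximation showing that $|\vol(\rho)|<v$.
\item[(d)] Search for a finite set $\Sigma\subset\Gamma$ with the following
properties. The bisectors between $o$ and the points $\rho(g)o$, $g\in\Sigma$, cut
out a compact polyhedron. This polyhedron satisfies the hypotheses of Poincar\'e's
theorem, and the quotient is a manifold. The face pairings come from elements of
$\Sigma$ which generate $\Gamma$, and Poincar\'e's relations among these elements
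hold in $\Gamma$.
\end{enumerate}
Searches (a), (b) and (d) use the solution to the word problem. The geometric
conditions in (d) can be checked exactly, as all data are algebraic; see~\cite{EP}.
Search (d) succeeds exactly if $\rho$ is an isomorphism onto a torsion-free
cocompact lattice. We discard $\rho$ if (a), (b) or (c) succeeds.

A conjugate of the holonomy is never discarded. This is clear for (a) and (c). In
the situation of (b), the Margulis lemma would force all generators to preserve the
axis of $g$, which is impossible.

On the other hand, one of the four searches always succeeds. If (a) and (b) fail,
then $\Gamma$ is torsion-free and $\rho$ is injective with discrete image. If the
image is not cocompact, then the volume form of $\rho(\pi_1(M^+))\backslash\Hy^n$ is
exact. In that case $\vol(\rho)=0$ and (c) succeeds. Otherwise (d) succeeds.

If all of $\mathcal R$ is discarded, we report the first alternative. If (d)
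succeeds for some $\rho$, we triangulate $N'=\rho(\Gamma)\backslash\Hy^n$ by
subdividing the polyhedron. Since $N'$ is aspherical, some simplicial map from an
iterated barycentric subdivision of $M$ induces $\rho$. We find one by enumeration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
Apply Proposition~\ref{prop:group}. In the first case the answer is no. In the
second case we obtain $f\colon M\to N'$. Sela's algorithm~\cite{Sela} decides whether
$\pi_1(N')\cong\pi_1(N)$, and if they are not isomorphic the answer is no. Otherwise
$\pi_1(N')$ is virtually special, and Proposition~\ref{prop:decide} decides whether
$f$ is a homotopy equivalence. If it is not, then $M$ is not aspherical and the
answer is no. If it is, then $M$ is homotopy equivalent to $N$. By
Farrell--Jones~\cite{FJ}, a closed manifold of dimension at least five which is
homotopy equivalent to a closed hyperbolic manifold is homeomorphic to it. So the
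answer is yes.
\end{proof}

\section{Generalizations}

\noindent The manifold $N$ was used only to ensure that the second stage halts.
Leaving out the comparison with $\pi_1(N)$ in the last proof gives the following
result.

\begin{theorem}[Deciding hyperbolicity]\label{thm:general}
Fix $n\ge5$. There is an algorithm whose input is a triangulated closed connected
$n$-manifold $M$ with a solution to the word problem in $\pi_1(M)$. Whenever it
halts, it reports correctly whether $M$ is homeomorphic to a hyperbolic manifold. It
can fail to halt only if $M$ is not aspherical and $\pi_1(M)$ is a cocompact lattice
in $\Isom(\Hy^n)$ which is not virtually special.
\end{theorem}

\noindent For general complexes no solution to the word problem is required.

\begin{corollary}[Deciding asphericity]\label{cor:aspherical}
There is an algorithm which decides whether a finite connected simplicial complex
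$X$ is aspherical, under the promise that $\pi_1(X)$ is virtually the fundamental
group of a compact special cube complex.
\end{corollary}

\begin{proof}
Enumerate the finite connected covers $X'$ of $X$, the compact non-positively curved
special cube complexes $Y$, and the pairs of mutually inverse homomorphisms between
$\pi_1(X')$ and $\pi_1(Y)$. By the promise we eventually find an isomorphism. Realize
it by a simplicial map $f$ between subdivisions. Then $X$ is aspherical if and only
if $f$ is a homotopy equivalence, and Proposition~\ref{prop:decide} decides this.
\end{proof}

A \emph{Grothendieck pair} is a proper subgroup $P$ of a residually finite group
$\Gamma$ such that the inclusion induces an isomorphism of profinite completions.
Bridson--Grunewald~\cite{BG} constructed finitely presented pairs in which $\Gamma$
is a product of two small cancellation groups, and hence virtually special. This
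cannot happen under stronger homological hypotheses. Recall that a group is
\emph{good} in the sense of Serre if it has the same cohomology as its profinite
completion for all finite coefficient modules.

\begin{corollary}\label{cor:grothendieck}
Let $P\subset\Gamma$ be groups of type $FP$, with $\Gamma$ virtually special. If
$H^*(\Gamma;V)\to H^*(P;V)$ is an isomorphism for every finite $\Z\Gamma$-module $V$,
then $P=\Gamma$. In particular, there is no Grothendieck pair of good virtually
special groups of type $FP$.
\end{corollary}

\begin{proof}
By Pontryagin duality, $H_*(P;V)\to H_*(\Gamma;V)$ is an isomorphism for all finite
$V$. Let $C^P$ and $C^\Gamma$ be finite projective resolutions of $\Z$ over $\Z P$
and $\Z\Gamma$. The cone of $C^P\otimes_{\Z P}\Z\Gamma\to C^\Gamma$ is then acyclic
on all finite modules. As $\Gamma\in\DD$, it is contractible by the argument of
Remark~\ref{rem:projective}. In degree zero this says that
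$\Z[P\backslash\Gamma]\to\Z$ is an isomorphism.
\end{proof}

\begin{remark}
For complexes of length one, Theorem~\ref{thm:main} says that a square matrix over
$\Z\Gamma$ is invertible if it is invertible over every finite quotient. The same
holds over $\mathbb F_p\Gamma$: lift the matrix to $\Z\Gamma$ and tensor its cone
with the cone of multiplication by $p$. So invertibility is decidable for finitely
presented virtually special groups. Our algorithms are searches, and we obtain no
estimate of their running time. We also do not know whether $\DD$ contains all
finitely generated linear groups, or even all lattices in $\Isom(\Hy^n)$. A positive
answer for the latter would remove the exception in Theorem~\ref{thm:general}.
\end{remark}

\end{document}
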